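\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\C{\mathbb{C}}
\def\h{\mathfrak{h}}
\def\T{\mathcal{T}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Darboux-Egorov systems and bi-flat $F$-manifolds\\ with an arbitrary eventual identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bi-flat $F$-manifold carries two products, with units $e$ and $E$, and a flat connection for each of them. The known classifications assume that $E$ is an Euler field. We remove this assumption.

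First we show that the germs on which $E\circ$ is regular, of any Jordan type, correspond bijectively to the first order ordinary differential operators that generate, together with $d/dt$, a Lie algebra of first order operators. In the semisimple case we give a Darboux-Egorov system that produces all bi-flat structures. We prove that on an irreducible semisimple bi-flat $F$-manifold $e$ and $E$ generate an abelian Lie algebra, the affine algebra or $\mathfrak{sl}_2$. This leaves four normal forms for $E$, and for each of them we find all regular structures.

Finally we study dimension three. Besides Painlev\'e VI, the semisimple structures are governed by Painlev\'e V, Painlev\'e III and elliptic functions, and Painlev\'e II governs a non-semisimple family.
\end{abstract}

\section{Introduction}

Dubrovin's classification of semisimple Frobenius manifolds \cite{Du} rests on the Darboux-Egorov system, which in dimension three becomes a special Painlev\'e VI equation. Much of this picture does not depend on the metric. The structures that remain without it are the $F$-manifolds of Hertling and Manin \cite{HM} and their flat versions \cite{Ma}. We recall the definitions. Throughout, all objects are holomorphic, all statements are local and all connections are torsion-free.

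\begin{defi}
A \emph{flat $F$-manifold} $(M,\nabla,\circ,e)$ is a manifold with a commutative associative product $\circ$ on $TM$, with unit $e$, and a flat connection $\nabla$ such that $\nabla e=0$ and $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$.
\end{defi}

An invertible vector field $E$ is an \emph{eventual identity} if $X*Y=X\circ Y\circ E^{-1}$ is again the product of an $F$-manifold. By a theorem of David and Strachan \cite{DS}, this is equivalent to
\begin{equation}\label{ev}
({\rm Lie}_E\,\circ)(X,Y)=[e,E]\circ X\circ Y .
\end{equation}
It is an \emph{Euler field} if moreover $[e,E]=e$.

\begin{defi}[\cite{AL}]\label{def}
A \emph{bi-flat $F$-manifold} consists of two flat $F$-manifold structures $(\nabla_1,\circ,e)$ and $(\nabla_2,*,E)$ on $M$, where $E$ is an eventual identity for $\circ$ with dual product $*$, such that $(d_{\nabla_1}-d_{\nabla_2})(X\circ)=0$ for all $X$. We call it \emph{regular} if the powers $e,E,\dots,E^{\circ(n-1)}$ form a frame, where $n=\dim M$.
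\end{defi}

Arsie and Lorenzoni \cite{AL} constructed semisimple bi-flat $F$-manifolds with $E=\sum u^i\d_i$ from homogeneous solutions of the non-symmetric Darboux-Egorov system, and related the case $n=3$ to a two-parameter Painlev\'e VI equation. Lorenzoni \cite{L} obtained all semisimple structures with this $E$, and the full Painlev\'e VI. Regular structures with an Euler field lead to Painlev\'e V and IV in dimension three \cite{AL2}. In any dimension they are described by isomonodromic deformations, see Kawakami and Mano \cite{KM} and David and Hertling \cite{DH}. Painlev\'e III and II are realized in \cite{KM} in dimension four.

All these classifications concern Euler fields, and recent papers such as \cite{LW} make this condition part of the definition. Definition \ref{def} is more general. For an arbitrary $E$, a criterion for the flatness of the dual connection is in \cite{DS2}. Necessary conditions are given in \cite{AL2}, where the pairs $(e,E)$ that satisfy an additional integrability assumption are also examined. To our knowledge, the structures allowed by Definition \ref{def} have not been classified. The difficulty is that every iterated bracket of $e$ and $E$ imposes further equations. We denote by $\h$ the Lie algebra generated by $e$ and $E$.

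Our first result, Theorem \ref{main}, is an initial condition theorem for all regular bi-flat $F$-manifolds. It makes no assumption on the eventual identity, on its Jordan type or on resonances, and $\h$ may be infinite-dimensional. In the semisimple case the initial data are the solutions of explicit quadratic equations (Theorem \ref{quad}).

Our second result, Theorem \ref{rigid}, determines the eventual identities that can occur on an irreducible semisimple bi-flat $F$-manifold. In suitable canonical coordinates $E=\sum f_i(u^i)\d_i$, with
\begin{equation}\label{types}
\begin{array}{llll}
{\rm (I)}& f_i=a_i, &{\rm (II)}& f_i=\alpha u^i,\\[2pt]
{\rm (III)}& f_i=a+c_ie^{\lambda u^i},\qquad &{\rm (IV)}& f_i=f(u^i).
\end{array}
\end{equation}
Here $\alpha,\lambda\ne0$, and $f(u)$ is a polynomial of degree two or $a+be^{\lambda u}+ce^{-\lambda u}$ with $bc\neq0$. Only (II) is a multiple of an Euler field.

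Our third result concerns $n=3$, where eventual identities that are not Euler fields give each of the equations Painlev\'e II, III, IV and V (Theorem \ref{pain}). Thus Painlev\'e VI describes only a part of the semisimple structures, and Theorem \ref{three} gives the whole list. It is known that Painlev\'e III--VI are similarity reductions of the three-wave system \cite{K,JKT}. What is new here is their role for bi-flat $F$-manifolds.

The plan is the following. In Section 2 we encode the dual connection in a differential operator, and in Section 3 we classify the regular germs. Sections 4 and 5 treat the semisimple case, and Section 6 treats dimension three. In Section 7 we show that all four types \eqref{types} occur on irreducible manifolds. Section 8 lists what remains open.

\section{The dual connections}

Let $(M,\nabla,\circ,e)$ be a flat $F$-manifold and let $x^1,\dots,x^n$ be flat coordinates with $e=\d_1$. We write $\d=\nabla_e$, and a prime denotes the derivative along $e$. If $C_i$ is the matrix of $\d_i\circ$, the axioms read
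\begin{equation}\label{ax}
C_1=I,\qquad C_ie=\d_i,\qquad [C_i,C_j]=0,\qquad \d_iC_j=\d_jC_i .
\end{equation}
In particular $C_i'=0$. The equation $d_\nabla(\varphi\circ)=0$, which defines the integrable hierarchy of $M$ \cite{LPR}, is the linear system
\begin{equation}\label{lin}
\T_i\varphi=0,\qquad \T_i=\d_i-C_i\d .
\end{equation}
The operators $\T_i$ commute. By the Cauchy--Kovalevskaya theorem, the restriction of a solution to an orbit of $e$ is arbitrary and determines the solution.

To a vector field $X$ we attach the operator
\[
D_X=L_X\d+R_X,\qquad L_X=X\circ,\qquad R_X=[e,X]\circ-\nabla X .
\]
We have $D_Xe=0$ and $D_e=\d$. On solutions of \eqref{lin}, $D_X\varphi=[X,\varphi]+[e,X]\circ\varphi$. We call $X$ \emph{admissible} if $D_X$ commutes with all the $\T_i$, that is, if it maps solutions to solutions.

\begin{lemma}\label{comm}
An operator $D=L\d+R$ with $Re=0$ commutes with all the $\T_i$ if and only if
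\begin{equation}\label{sys}
[C_i,L]=0,\qquad \d_iL=C_iL'+[C_i,R],\qquad \d_iR=C_iR' .
\end{equation}
In this case $D=D_X$ with $X=Le$. If $X$ and $Y$ are admissible, then so is $[X,Y]$, and $[D_X,D_Y]=D_{[X,Y]}$.
\end{lemma}

\begin{proof}
The equations \eqref{sys} are the coefficients of $\d^2,\d,1$ in $[\T_i,D]=0$. Applying the first two to $e$ gives $L=L_X$ and $R=R_X$.

The operator $[D_X,D_Y]$ has order at most one, because $[L_X,L_Y]=0$. It kills $e$ and commutes with the $\T_i$, so it is some $D_Z$. Applying its coefficient of $\d$ to $e$ we find
$Z=X\circ Y'-Y\circ X'-R_YX+R_XY=[X,Y]$.
\end{proof}

The next statement is a form of the flatness criteria of \cite{DS2,AL2}. We prove it for completeness.

\begin{proposition}\label{dual}
An invertible vector field $E$ is the eventual identity of a bi-flat structure with $\nabla_1=\nabla$ if and only if it is admissible. The second connection is then
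\begin{equation}\label{nabla2}
(\nabla_2)_YZ=\nabla_YZ-\nabla_{Y*Z}E .
\end{equation}
\end{proposition}

\begin{proof}
Put $L=L_E$ and $Q=\nabla E$, so that $R_E=L'-Q$. By \eqref{ax} we have $({\rm Lie}_E\,\circ)(\d_i,\cdot)=\d_iL-[Q,C_i]$. Hence \eqref{ev} is
\begin{equation}\label{dL}
\d_iL=C_iL'+[Q,C_i],
\end{equation}
which is the second equation of \eqref{sys}. Assume it. Differentiating it along $e$, we see that the third equation of \eqref{sys} is equivalent to $\d_iQ=Q'C_i$.

Let $\Sigma=\nabla_2-\nabla$. The condition on the exterior derivatives says $\Sigma(Y,X\circ Z)=\Sigma(Z,X\circ Y)$, that is, $\Sigma(Y,Z)=\Sigma(e,Y\circ Z)$. Then $\nabla_2E=0$ is equivalent to \eqref{nabla2}. So $\nabla_2$ has connection matrices $-QK_i$, where $K_i=L^{-1}C_i$ is the matrix of $\d_i*$. From \eqref{dL} we get
\[
\d_iK_j-\d_jK_i=K_iQK_j-K_jQK_i=[QK_i,K_j]-[QK_j,K_i],
\]
which says that $\nabla_2$ is compatible with $*$. By the same identity, the curvature of $\nabla_2$ is $(\d_jQ)K_i-(\d_iQ)K_j$. It vanishes if and only if $\d_iQ=Q'C_i$.
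\end{proof}

Consequently, on a bi-flat $F$-manifold every element of $\h$ is admissible.

\section{Regular bi-flat $F$-manifolds}

\begin{defi}\label{datum}
An \emph{initial datum} is an $n$-dimensional vector space $V$, with a vector $v$ and a germ at $t=0$ of an operator $D=L(t)\d+R(t)$ on $V$-valued functions, $\d=d/dt$, such that:
\begin{itemize}
\item $L(0)$ is invertible, $v$ is a cyclic vector for $L(0)$, and $R(t)v=0$;
\item every element of the Lie algebra generated by $\d$ and $D$ has order at most one.
\end{itemize}
Isomorphisms of initial data are constant linear maps.
\end{defi}

Let $(M,o)$ be a germ of regular bi-flat $F$-manifold. By Section 2, the restriction of $D_E$ to the orbit of $e$ through $o$ is an initial datum, with $V=T_oM$ and $v=e$.

\begin{theorem}\label{main}
This correspondence is a bijection between the isomorphism classes of germs of regular bi-flat $F$-manifolds and the isomorphism classes of initial data.
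\end{theorem}

The proof builds the manifold one variable at a time, as in the unfolding theorem of Hertling and Manin \cite{HM2}. The main point is that the infinitely many conditions of Definition \ref{datum} propagate.

\begin{proof}
Choose a basis $b_1=v,b_2,\dots,b_n$ of $V$. If $v$ is cyclic for $L$, let $C_i(L)$ be the unique polynomial in $L$ with $C_i(L)v=b_i$. Its entries are rational in $L$, with denominator $\Delta=\det(v,Lv,\dots,L^{n-1}v)$. On a regular bi-flat $F$-manifold $C_i=C_i(L_E)$, so $(L,R)=(L_E,R_E)$ solves
\begin{equation}\label{CK}
\d_iL=C_i(L)L'+[C_i(L),R],\qquad \d_iR=C_i(L)R' .
\end{equation}
These equations determine the Taylor series of $L$ and $R$ from their restriction to the $x^1$-axis. This proves injectivity.

To prove surjectivity, let $\mathcal A$ be the ring of polynomials in $\Delta^{-1}$ and in the entries of indeterminate matrices $L,R,L',R',\dots$. Let $\delta_i$ be the derivation of $\mathcal A$ that commutes with $\d$ and sends $L$ and $R$ to the right-hand sides of \eqref{CK}. Thus $\delta_1=\d$. Let $\mathcal F$ be the Lie algebra generated by $\d$ and $D=L\d+R$. Let $\J\subset\mathcal A$ be the differential ideal generated by the entries of $Rv$ and of the coefficients of $\d^k$, $k\ge2$, in the elements of $\mathcal F$. We write $\equiv$ for congruence modulo $\J$, and $C_i$ for $C_i(L)$.

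Over $\mathcal A/\J$, a matrix that commutes with $L$ is a polynomial in $L$, and it vanishes if it kills $v$. If $a\in\mathcal F$ and $a\equiv L_a\d+R_a$, the coefficient of $\d^2$ in $[a,D]$ gives $[L_a,L]\equiv0$. So $L_a$ commutes with all the $C_i$ modulo $\J$. This applies to $L'$, the leading coefficient of $[\d,D]$. Differentiating $[C_i,L]=0$ and $C_iv=b_i$ we obtain $C_i'\equiv0$.

\emph{The ideal $\J$ is stable under $\delta_i$.} Since $C_i'\equiv 0$, the congruence
\begin{equation}\label{lax}
\delta_ia\equiv[C_i\d,a]
\end{equation}
holds for $a=\d$ and $a=D$. Both sides are derivations in $a$, so it holds for all $a\in\mathcal F$. The right-hand side has order at most one modulo $\J$, because $[C_i,L_a]\equiv0$. Hence $\delta_i$ maps the higher coefficients of $a$ into $\J$. Moreover $\delta_i(Rv)=C_i(Rv)'$ has entries in $\J$.

\emph{The $\delta_i$ commute on $\mathcal A/\J$.} Applying $\delta_i$ to $[C_j,L]=0$ gives
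\[
[\delta_iC_j,L]\equiv-[C_j,[C_i,R]],
\]
which is symmetric in $i$ and $j$. So $\delta_iC_j-\delta_jC_i$ commutes with $L$ modulo $\J$ and kills $v$. Therefore
\begin{equation}\label{pot}
\delta_iC_j\equiv\delta_jC_i .
\end{equation}
By \eqref{lax} and the Jacobi identity,
\[
[\delta_i,\delta_j]D\equiv[(\delta_iC_j-\delta_jC_i)\d,D]+[[C_j\d,C_i\d],D]\equiv0 .
\]

\emph{Construction of the manifold.} An initial datum defines, by evaluation at $t=0$, a homomorphism ${\rm ev}:\mathcal A/\J\to\C$. The map $a\mapsto\sum_\alpha{\rm ev}(\delta^\alpha a)x^\alpha/\alpha!$ is a homomorphism to $\C[[x^1,\dots,x^n]]$ that turns $\delta_i$ into $\d_i$. It gives a formal solution $(L,R)$ of \eqref{CK} that extends the datum and satisfies all the relations in $\J$.

This solution converges. Indeed, suppose that its restriction to the space of $x^1,\dots,x^{k-1}$ converges. Its restriction to the space of $x^1,\dots,x^k$ solves the $k$-th system \eqref{CK} with these Cauchy data, so it converges by the Cauchy--Kovalevskaya theorem.

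By \eqref{pot} the matrices $C_i$ satisfy \eqref{ax}. They define a flat $F$-manifold near $0\in V$, with unit $v$. By Lemma \ref{comm}, $E=Lv$ is admissible and $D_E=L\d+R$. We conclude by Proposition \ref{dual}.
\end{proof}

\begin{corollary}\label{two}
Fix $\alpha,\lambda\in\C$. The germs of regular bi-flat $F$-manifolds with $[e,E]=\alpha e+\lambda E$ correspond bijectively to the isomorphism classes of triples $(v,L_0,R_0)$, where $L_0$ is invertible, $v$ is cyclic for $L_0$ and $R_0v=0$.
\end{corollary}

\begin{proof}
The equation $[\d,D]=\alpha\d+\lambda D$ has a unique solution with $L(0)=L_0$ and $R(0)=R_0$. For this solution $\d$ and $D$ span a Lie algebra, and $R(t)=e^{\lambda t}R_0$.
\end{proof}

For $(\alpha,\lambda)=(1,0)$ this is the known initial condition theorem for Euler fields \cite{KM,DH}.

\section{The Darboux-Egorov system}

In this section and the next, $M$ is semisimple, $u^1,\dots,u^n$ are canonical coordinates, $\d_i=\d/\d u^i$ and $e=\sum\d_i$. We use the following facts from \cite{AL,L,AL2}. The eventual identities are the invertible fields $E=\sum f_i(u^i)\d_i$. The connection $\nabla$ is determined by the functions $\Gamma_{ij}=\Gamma^i_{ij}$, $i\ne j$, through
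\begin{equation}\label{nat}
\Gamma^i_{jk}=0,\qquad\Gamma^i_{jj}=-\Gamma_{ij},\qquad\Gamma^i_{ii}=-\sum_{l\ne i}\Gamma_{il}\qquad(i,j,k\text{ distinct}).
\end{equation}
It is flat if and only if $e(\Gamma_{ij})=0$ and Tsarev's equations hold:
\begin{equation}\label{ts}
\d_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}-\Gamma_{ij}\Gamma_{ik}+\Gamma_{ik}\Gamma_{kj}\qquad(i,j,k\text{ distinct}).
\end{equation}

The system \eqref{lin} now reads $\d_j\varphi^i=\Gamma_{ij}(\varphi^j-\varphi^i)$. If $X=\sum X^i(u^i)\d_i$, then $D_X$ acts on its solutions by $\varphi^i\mapsto X(\varphi^i)$. Hence, in the frame $\d_1,\dots,\d_n$,
\begin{equation}\label{DX}
L_X=\diag(X^i),\qquad (R_X)_{ij}=(X^j-X^i)\Gamma_{ij}\ \ (i\ne j),\qquad R_Xe=0 .
\end{equation}
Applying $X$ to the system, we see that $X$ is admissible if and only if
\begin{equation}\label{inv}
X(\Gamma_{ij})+(X^j)'\,\Gamma_{ij}=0 .
\end{equation}
This is the condition found in \cite{AL2}. It says that $X$ preserves the forms $\Gamma_{ij}du^j$.

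\begin{theorem}\label{DE}
Let $E=\sum f_i(u^i)\d_i$ be invertible. Let $\beta_{ij}$, $H_i\neq0$ and $g_i=g_i(u^i)$ satisfy, for distinct $i,j,k$,
\begin{align}
\d_k\beta_{ij}&=\beta_{ik}\beta_{kj}, & e(\beta_{ij})&=0, & E(\beta_{ij})&=(g_i-g_j-f_j')\beta_{ij},\label{DE1}\\
\d_jH_i&=\beta_{ij}H_j, & e(H_i)&=0, & E(H_i)&=g_iH_i .\label{DE2}
\end{align}
Then $\Gamma_{ij}=\beta_{ij}H_j/H_i$ defines, through \eqref{nat} and \eqref{nabla2}, a bi-flat $F$-manifold. Every semisimple bi-flat $F$-manifold is obtained in this way.
\end{theorem}

\begin{proof}
We follow the argument of \cite{L}. If $\Gamma_{ij}=\d_j\log H_i=\beta_{ij}H_j/H_i$, then \eqref{ts} is equivalent to the first equation of \eqref{DE1}, and
\[
\d_j\bigl(E(\log H_i)\bigr)=E(\Gamma_{ij})+f_j'\Gamma_{ij}\qquad(j\neq i).
\]
So \eqref{DE1} and \eqref{DE2} imply that $\nabla$ is flat and that $E$ is admissible.

Conversely, by \eqref{ts} and $e(\Gamma_{ij})=0$ the form $\sum_{j\ne i}\Gamma_{ij}(du^j-du^i)$ is closed. Write it as $d\log H_i$. Then $e(H_i)=0$, and $g_i=E(\log H_i)$ depends only on $u^i$ by \eqref{inv}. The functions $\beta_{ij}=\Gamma_{ij}H_i/H_j$ then satisfy \eqref{DE1}.
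\end{proof}

The main theorem of \cite{AL} is the direct implication for $f_i=u^i$ and $g_1=\dots=g_n$ constant. The case of distinct constants is \cite{L}. For a general $E$ the system is overdetermined, and Theorem \ref{main} tells us when it can be solved. Put
\[
\omega_{ij}(X)=(X^j)'\,\Gamma_{ij}+\sum_{k\ne i,j}(X^k-X^i)\bigl(\Gamma_{ij}\Gamma_{jk}-\Gamma_{ij}\Gamma_{ik}+\Gamma_{ik}\Gamma_{kj}\bigr).
\]

\begin{theorem}\label{quad}
Suppose that the values of $f_1,\dots,f_n$ at $o$ are nonzero and distinct. Evaluation at $o$ is a bijection between the germs of bi-flat structures with the given $\circ,e,E$ and the points $(\Gamma_{ij})\in\C^{n(n-1)}$ that satisfy, at $o$,
\begin{equation}\label{quadrics}
(f_j-f_i)\,\omega_{ij}(X)=(X^j-X^i)\,\omega_{ij}(E)\qquad\text{for all }X\in\h,\ i\ne j .
\end{equation}
\end{theorem}

\begin{proof}
Given constants $\Gamma_{ij}$, define operators $D_X$ on the orbit of $e$ through $o$ by \eqref{DX}. Expanding the commutator, we find that $[D_X,D_Y]-D_{[X,Y]}$ has order zero, kills $e$, and has off-diagonal entries
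\[
(Y^j-Y^i)\,\omega_{ij}(X)-(X^j-X^i)\,\omega_{ij}(Y).
\]
So \eqref{quadrics} is necessary, by Lemma \ref{comm}.

Conversely, \eqref{quadrics} gives constants $k_{ij}$ with $\omega_{ij}(X)=k_{ij}(X^j-X^i)$ at $o$ for all $X\in\h$. Since $\h$ is stable under $\ad e=d/dt$, this holds along the whole orbit. Thus the $D_X$, $X\in\h$, form a Lie algebra, and $D_E$ is an initial datum. The germ given by Theorem \ref{main} is semisimple. By \eqref{DX} it has the prescribed $f_i$ and $\Gamma_{ij}(o)$, and it is the only such germ.
\end{proof}

We shall also need the following remark.

\begin{lemma}\label{fin}
If no column of $(\Gamma_{ij})$ vanishes identically, then $\h$ is finite-dimensional.
\end{lemma}

\begin{proof}
For each $j$ choose $i$ with $\Gamma_{ij}\not\equiv0$. Near a generic point, \eqref{inv} gives $dX^j=-X(\log\Gamma_{ij})\,du^j$. So $X\in\h$ is determined by its value at that point.
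\end{proof}

\section{Irreducible semisimple bi-flat $F$-manifolds}

A direct product of bi-flat $F$-manifolds is bi-flat, so any restriction on $E$ requires an irreducibility assumption. Let $N=T^*_oM[z]$. We identify $P\in N$ with the functional $\varphi\mapsto(P(\d)\varphi)(o)$ on the solutions of \eqref{lin}. Composition with the operators $D_X$ makes $N$ a right $\h$-module, on which $e$ acts as multiplication by $z$.

\begin{defi}
The germ $(M,o)$ is \emph{irreducible} if every nonzero submodule of $N$ has finite codimension.
\end{defi}

An Euler field acts by $P\mapsto z\,dP/dz+P(Lz+R)$, with $L$ and $R$ evaluated at $o$. In that case the definition is the usual irreducibility, over $\C(z)$, of the linear equation that is deformed isomonodromically.

We first diagonalize $\h$. The gauge transformation used below is the $R$-matrix of the theory of Frobenius manifolds, see \cite{ABLR} for flat $F$-manifolds.

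\begin{lemma}\label{dress}
There is a matrix pseudodifferential operator $S=\sum_{k\ge0}S_k\d^{-k}$, with $S_0$ diagonal and invertible and $e(S_k)=0$, such that
\[
S^{-1}D_XS=\diag\bigl(\rho_1(X),\dots,\rho_n(X)\bigr),\qquad \rho_j(X)=X^j\d+\text{lower order terms},
\]
for all $X\in\h$.
\end{lemma}

\begin{proof}
Let $U=\diag(u^i)$. The connection $\nabla-z\,dU$ is flat for every $z$. Suppose that, after a gauge transformation, the off-diagonal part of its matrix is $\eta z^{-k}+O(z^{-k-1})$, with $k\geq0$. Flatness gives $(du^i-du^l)\wedge\eta_{il}=0$, so $\eta_{il}=s_{il}(du^i-du^l)$. The gauge transformation $I+sz^{-k-1}$ removes $\eta$. In the limit the matrix is diagonal, hence closed, and a diagonal gauge transformation reduces it to $-z\,dU$.

We obtain $S(z)$ with $S^{-1}(\nabla-z\,dU)S=d-z\,dU$. Evaluating on $e$ gives $e(S)=0$, so we may replace $z$ by $\d$.

Since $[e,\d_j]=0$, the operator $D_X$ commutes with $\nabla_{\d_j}-\Pi_j\d$, where $\Pi_j$ is the matrix of $\d_j\circ$. Hence $B=S^{-1}D_XS$ satisfies $\d_j(B)=[\Pi_j\d,B]$, where $\d_j$ acts on the coefficients. For $i\ne l$ this says that $\d_i(B_{il})$ is the product of $\d$ and $B_{il}$. Comparing orders, $B_{il}=0$.
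\end{proof}

We restrict everything to the orbit of $e$ through $o$. Then $S$ has constant coefficients, and each $\rho_j$ is a Lie algebra homomorphism from $\h$ to the skew field $\Psi=\C((t))((\d^{-1}))$.

\begin{lemma}\label{key}
Let $(M,o)$ be irreducible, and let $a$ be a noncommutative polynomial without constant term in elements of $\h$. If $\rho_j(a)=c\in\C$ for one index $j$, then $c=0$ and the corresponding differential operator $D_a$ vanishes along the orbit. In particular each $\rho_j$ is injective on $\h$.
\end{lemma}

\begin{proof}
Let $\h$ act on the right, through $\rho_j$, on
\[
\C((z^{-1}))=\C[[t]]((\d^{-1}))\big/\,t\,\C[[t]]((\d^{-1})).
\]
By Lemma \ref{dress}, $P\mapsto(PS)_j$ is a homomorphism of modules $N\to\C((z^{-1}))$. It is $\C[z]$-linear and nonzero, so its kernel has infinite codimension. By irreducibility it is injective.

Hence $a-c$ kills $N$, which means that $D_a=c$ along the orbit. Since $D_ae=0$, we get $c=0$. Finally, if $X\in\h$ and $D_X=0$ along the orbit, then all the functions $X^i(u^i)$ vanish.
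\end{proof}

\begin{theorem}\label{rigid}
Let $(M,o)$ be an irreducible semisimple bi-flat $F$-manifold of dimension $n\ge2$. Then $\h$ is abelian, or two-dimensional, or isomorphic to $\mathfrak{sl}_2$. After a translation of the canonical coordinates, $E$ has one of the four forms \eqref{types}.
\end{theorem}

\begin{proof}
If the $j$-th column of $(\Gamma_{ij})$ vanished, then by \eqref{DX} the elements $P\in N$ with $P_j=0$ would form a nonzero submodule of infinite codimension. So $\h$ is finite-dimensional, by Lemma \ref{fin}.

Let $\h_j$ be the Lie algebra of the fields $X^j(u^j)\d_j$, $X\in\h$. Then $\h\subset\bigoplus\h_j$. By Lie's classification of the finite-dimensional Lie algebras of vector fields on a line, each $\h_j$ is one-dimensional, affine or isomorphic to $\mathfrak{sl}_2$.

We use the following observation of Schur. If operators in $\Psi$ with leading terms $f\d$ and $b\d^k$ commute, then
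\begin{equation}\label{schur}
fb'=kf'b .
\end{equation}
So $b$ is a constant multiple of $f^k$. By iteration, the centralizer of an operator $Y$ of order one is $\C((Y^{-1}))$.

\emph{Suppose that $\h$ is not solvable.} The radical of $\h$ maps to zero in every simple $\h_j$, and a Levi subalgebra maps to zero in every solvable $\h_j$. So the radical commutes with the Levi subalgebra. Choose $j$ with $\h_j\simeq\mathfrak{sl}_2$. Then $\h=\mathfrak s\oplus\mathfrak k$ is a direct sum of ideals, where $\mathfrak k$ is the kernel of $\h\to\h_j$ and $\mathfrak s\simeq\h_j$.

A nonzero operator that commutes with $\rho_j(\mathfrak s)$ satisfies \eqref{schur} for two linearly independent functions $f$. So its order is zero and its leading coefficient is constant. Subtracting this constant and repeating the argument, we see that the operator is constant. By Lemma \ref{key}, $\mathfrak k=0$. Thus $\h\simeq\mathfrak{sl}_2$.

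\emph{Suppose that $\h$ is solvable and not abelian.} By Lie's theorem there is $0\neq Y\in[\h,\h]$ with $[X,Y]=\chi(X)Y$ for all $X\in\h$. Choose $j$ with $Y^j\ne0$. Then $\h_j$ is affine and $Y^j\d_j$ spans its derived algebra, so $\chi\ne0$. Choose $W\in\h$ with $[W,Y]=Y$, and identify $\h$ with $\rho_j(\h)$.

The operator $Y$ has order one, so the elements of $\ker\chi$ are series $\sum_{k\le1}c_kY^k$. Now $\ker\chi$ is finite-dimensional and stable under $\ad W$, and $[W,Y^k]=kY^k$. Hence it is spanned by monomials $Y^k$. If $X=Y^k$ belongs to $\h$ and $k\le0$, then $\rho_j(XY^{-k})=1$, which contradicts Lemma \ref{key}. So $\ker\chi=\C Y$ and $\dim\h=2$.

It remains to find the normal forms. If $\h\not\simeq\mathfrak{sl}_2$, then $[e,E]=\alpha e+\lambda E$. This means $f_i'=\alpha+\lambda f_i$, and gives (I), (II) or (III).

If $\h\simeq\mathfrak{sl}_2$, every map $\h\to\h_j$ is an isomorphism. Let $0,\pm\lambda$ be the eigenvalues of $\ad e$. Then $\h_j$ is spanned by $\d_j$ and $e^{\pm\lambda u^j}\d_j$ if $\lambda\neq0$, and by $\d_j,u^j\d_j,(u^j)^2\d_j$ if $\lambda=0$. The automorphisms of $\mathfrak{sl}_2$ that fix $e\neq0$ are the maps $\exp(s\ad e)$, and these act by translations. So, after translating the coordinates, all the $f_i$ are the same function $f$. Since $e$ and $E$ generate $\h$, this is (IV).
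\end{proof}

We can now solve \eqref{quadrics} in all four cases. In case (IV) put $w^i=u^i$ if $f$ is a polynomial, and $w^i=e^{\lambda u^i}$ otherwise. Then $\h$ is spanned by the fields $X_k=\sum(w^i)^k\d/\d w^i$, $k=0,1,2$. Write $\Gamma_{ij}du^j=\gamma_{ij}dw^j$. Let $\mathbf 1=(1,\dots,1)^T$ and $w=(w^1,\dots,w^n)^T$ at $o$. Let $R$ be the matrix with $R\mathbf 1=0$ and $R_{ij}=(w^j-w^i)\gamma_{ij}(o)$ for $i\ne j$.

\begin{corollary}\label{data}
Suppose that the values of the $f_i$ at $o$ are nonzero and distinct. In cases {\rm (I)}, {\rm (II)} and {\rm (III)} the initial values $\Gamma_{ij}(o)$ are arbitrary. In case {\rm (IV)} they are subject exactly to
\[
R^2=R,\qquad Rw=0 .
\]
\end{corollary}

\begin{proof}
In the first three cases $\h$ is spanned by $e$ and $E$, and \eqref{quadrics} holds because $\omega_{ij}(e)=0$.

In case (IV), the equations \eqref{ts} and \eqref{inv} keep their form in the coordinates $w^i$. So we may take $X_0$ as the unit and a generic element of $\h$ as the eventual identity. By the proof of Theorem \ref{quad}, the condition is that $X\mapsto D_X$ be a homomorphism. With $U=\diag(w^i(o))$, formula \eqref{DX} gives
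\[
D_{X_1}=(U+t)\d+R,\qquad D_{X_2}=(U+t)^2\d+2tR+UR+RU+\Delta,
\]
where $\Delta$ is diagonal and $\Delta\mathbf 1=-Rw$. The only nontrivial relation is $[D_{X_1},D_{X_2}]=D_{X_2}$, and it reads
\[
[R^2-R,U]+[R,\Delta]=\Delta .
\]
Its diagonal part is $\Delta=0$. The rest then says that $R^2-R$ is diagonal. Since this matrix kills $\mathbf 1$, it must vanish.
\end{proof}

\section{Bi-flat $F$-manifolds in dimension $n=3$}

In this section $M$ need not be semisimple. Let $X$ be an admissible field such that $e,X,X\circ X$ is a frame and $[e,X]$ is a constant combination of $e$ and $X$. For generic $c$, the field $E=X+ce$ defines a regular bi-flat structure, and all such germs are given by Corollary \ref{two}. After adding a multiple of $e$ to $X$, we are in one of three cases.
\begin{itemize}
\item[(a)] $[e,X]=\alpha e$ with $\alpha\ne0$. Then $X/\alpha$ is an Euler field.
\item[(b)] $[e,X]=\lambda X$ with $\lambda\ne0$, and $X$ is invertible. Then $-e/\lambda$ is an Euler field for the dual structure, whose unit is $X$.
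\item[(c)] $[e,X]=\lambda X$, possibly with $\lambda=0$, and $X(o)$ is not invertible.
\end{itemize}
Cases (a) and (b) are governed by Painlev\'e VI, V or IV, according to whether $X\circ$ has three, two or one distinct eigenvalues \cite{L,AL2}. We treat case (c).

Put $L=L_X$ and $R=R_X$. Then $L'=\lambda L$ and $R'=\lambda R$. For any vector field $Z$, with $C=Z\circ$, the system \eqref{sys} gives
\begin{equation}\label{flow}
\nabla_ZL=\lambda CL+[C,R],\qquad\nabla_ZR=\lambda CR .
\end{equation}
Hence $Z(\det L)=\lambda\tr C\,\det L$, and $\det L$ vanishes identically. We write the characteristic polynomial of $L$ as $\zeta(\zeta^2+\kappa_1\zeta+\kappa_2)$.

The flows of $e$ and $X$ are explicit. Along $e$ the pair $(L,R)$ is multiplied by $e^{\lambda t}$. Along $X$, in a frame $G$ with $\nabla_XG=-RG$, it is multiplied on the left by $(I-\lambda sL)^{-1}$. So the problem is to solve \eqref{flow} along one more field. We choose
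\[
Z=X\circ X+\kappa_1X+\kappa_2e ,
\]
and a dot denotes $\nabla_Z=d/ds$. Now $CL=0$, so $\kappa_1$ and $\kappa_2$ are constant along $Z$. The unknowns are the six coefficients in
\[
RX=a_0e+a_1X+a_2Z,\qquad RZ=c_0e+c_1X+c_2Z .
\]
Put $A=a_0+\kappa_2a_2$ and
\begin{gather*}
T=c_0+\kappa_2c_2,\qquad \tau=a_1+c_2,\qquad \Theta=Ac_2+(\lambda-a_2)T,\\
\gamma=T-\kappa_2\tau,\qquad\mu=a_0+c_1-\kappa_1a_1+2\lambda\kappa_2,\qquad p=c_2,\qquad q=\frac{a_2-\lambda}{c_2},\\
\Phi(q)=1-\kappa_1q+\kappa_2q^2,\qquad B(q)=\gamma q^2-\mu q+\lambda\kappa_1 .
\end{gather*}

We use the standard polynomial Hamiltonians of the Painlev\'e equations \cite{KNY,OKSO}:
\begin{align*}
\H_{\rm V}&=q(q-1)p(p+t)+(\alpha_1q+\alpha_2)p+\alpha_3tq,\\
\H_{\rm III}^{D_6}&=q^2p(p-1)+(\alpha_1p+\alpha_2)q+tp,\\
\H_{\rm III}^{D_7}&=q^2p^2+\alpha_1qp+tp+q,\\
\H_{\rm IV}&=qp(p-q-t)+\alpha_1p+\alpha_2q,\\
\H_{\rm II}&=\tfrac12p^2-(q^2+\tfrac t2)p+\alpha_1q .
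\end{align*}
The time is $\log t$ for the first three and $t$ for the last two.

\begin{theorem}\label{pain}
In case {\rm (c)}, where $c_2\ne0$, the system \eqref{flow} along $Z$ is equivalent to
\[
\dot\gamma=\dot\mu=0,\qquad\dot\tau=\lambda T,\qquad\dot\Theta=\lambda\kappa_2\Theta,\qquad
\dot q=\frac{\d\H}{\d p},\qquad\dot p=-\frac{\d\H}{\d q},
\]
with
\begin{equation}\label{ham}
\H=\Phi(q)\,p\,(\tau-p)+B(q)\,p+\Theta q .
\end{equation}
For $\lambda\ne0$ this is the Painlev\'e equation in the following table, in whose second row we assume $B(2/\kappa_1)\ne0$.
\begin{center}
\begin{tabular}{l|c|c}
eigenvalues of $X\circ$ & $T\ne0$ & $T=0,\ \Theta\ne0$\\ \hline
three distinct & {\rm V} & {\rm III}$(D_6)$\\
zero simple, one double & {\rm III}$(D_6)$ & {\rm III}$(D_7)$\\
zero double, one simple & {\rm IV} & \\
zero triple & {\rm II} &
\end{tabular}
\end{center}
In each entry all values of the Painlev\'e parameters occur. In the cases not listed, and for $\lambda=0$, the system is solved by elliptic functions or their degenerations.
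\end{theorem}

\begin{proof}
We have $Ce=Z$, $CX=0$, $CZ=\kappa_2Z$, $LZ=0$ and $LX=Z-\kappa_1X-\kappa_2e$. From $\dot L=[C,R]$ we get the motion of the frame:
\begin{align*}
\dot X&=-RZ,\\
\dot Z&=CRX-(L+\kappa_1)RZ=(\kappa_2c_1-\kappa_1c_0)\,e-c_0X+(A-c_1-\kappa_1c_2)Z .
\end{align*}
Differentiate $RX$ and $RZ$, using $\dot R=\lambda CR$. With $r=a_1-c_2+\kappa_1a_2$ and $y=a_2c_0-c_1c_2$, the result is
\begin{equation}\label{six}
\begin{aligned}
\dot a_0&=-c_1A+rc_0, &\quad \dot a_1&=y, &\quad \dot a_2&=(\lambda-a_2)A+rc_2,\\
\dot c_0&=\kappa_2y, & \dot c_1&=c_1A-rc_0+\kappa_1y, & \dot c_2&=\lambda T-y .
\end{aligned}
\end{equation}
It follows that $\dot\tau=\lambda T$, $\dot T=\lambda\kappa_2T$ and $\dot\gamma=\dot\mu=0$. Moreover $\dot A=-c_1A+rT+\kappa_2(\lambda-a_2)A$, which gives $\dot\Theta=\lambda\kappa_2\Theta$.

The functions $q,p,\tau,\gamma,\mu,\Theta$ are coordinates on the set $c_2\ne0$. Indeed
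\begin{gather*}
a_2=\lambda+qp,\qquad a_1=\tau-p,\qquad c_0=T-\kappa_2p,\qquad A=Tq+\Theta/p,\\
c_1=\mu-2\lambda\kappa_2+\kappa_1a_1-A+\kappa_2a_2 .
\end{gather*}
Substituting in the equations for $c_2$ and $a_2$ we obtain
\begin{align*}
\dot p&=(2\kappa_2q-\kappa_1)p^2-(2Tq-\mu-\kappa_1\tau)p-\Theta,\\
\dot q&=-2\Phi(q)p+Tq^2-(\mu+\kappa_1\tau)q+\tau+\lambda\kappa_1 .
\end{align*}
These are Hamilton's equations for \eqref{ham}. By Corollary \ref{two}, the initial values of the six coordinates are arbitrary.

\emph{Let $\lambda\kappa_2\ne0$.} Then $\H=\Phi\,p\,(T/\kappa_2-p)+\Lambda(q)p+\Theta q$, where $\Lambda=B-\gamma\Phi/\kappa_2$. As $\gamma$ and $\mu$ vary, $\Lambda$ runs over all polynomials of degree at most one. Let $q_0$ be a root of $\Phi$. Put $q=q_0+kQ$ and $p=-\lambda P/k$, with $k$ chosen so that $\Phi=\kappa_2k^2Q(Q-\epsilon)$. Here $\epsilon=1$ if the roots of $\Phi$ are distinct and $\epsilon=0$ otherwise. In the time $\sigma=\lambda\kappa_2s$ the Hamiltonian becomes
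\[
Q(Q-\epsilon)P(P+t_1)+(l_1Q+l_0)P+t_2Q .
\]
The functions $t_1$ and $t_2$ are nonzero constant multiples of $T$ and $\Theta$, so they are proportional to $e^\sigma$. The constants $l_0$ and $l_1$ are arbitrary, and $l_0$ is a nonzero multiple of $B(q_0)$.
\begin{itemize}
\item If $\epsilon=1$ and $t_1\ne0$, this is $\H_{\rm V}$ with $t=t_1$.
\item If $\epsilon=1$ and $t_1=0\neq t_2$, the substitution $(Q,P)=(\hat p,-\hat q)$ gives $\H_{\rm III}^{D_6}$ with $t=t_2$.
\item If $\epsilon=0$ and $t_1\ne0$, the substitution $(Q,P)=(-\hat q/t_1,-t_1\hat p)$ gives $\H_{\rm III}^{D_6}$ with $t=-l_0t_1$, $\alpha_1=l_1+1$ and $\alpha_2=-t_2/t_1$.
\item If $\epsilon=0$ and $t_1=0\ne t_2$, the substitution $(Q,P)=(\hat q/t_2,t_2\hat p)$ gives $\H_{\rm III}^{D_7}$ with $t=l_0t_2$ and $\alpha_1=l_1+1$.
\end{itemize}
In the last two cases the new Hamiltonian is autonomous if $l_0=0$.

\emph{Let $\kappa_2=0$ and $\lambda T\ne0$.} Now $T=\gamma$ and $\Theta$ are constant, and $\tau$ is linear in $s$. Put $s=kt+s_0$. If $\kappa_1\ne0$, the substitution
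\[
q=\frac1{\kappa_1}-\frac{Q}{kT},\qquad p=\frac{P}{k\kappa_1},\qquad k^2\lambda\kappa_1T=1,
\]
gives $\H_{\rm IV}$ for a suitable $s_0$. Its parameters are nonzero multiples of $B(1/\kappa_1)$ and $\Theta$. If $\kappa_1=0$, the substitution
\[
q=\frac{\mu}{2T}-\frac{Q}{kT},\qquad p=\frac{P}{2k^2T},\qquad 2k^3\lambda T^2=1,
\]
gives $\H_{\rm II}$ for a suitable $s_0$. Its parameter is a nonzero multiple of $\Theta$.

In all the remaining cases the Hamiltonian is autonomous. It is quadratic in the momentum, with coefficients of degree at most two in the position. By conservation of energy, the square of the velocity is a polynomial of degree at most four in the position.
\end{proof}

\begin{remark}\label{ric}
If $c_2\equiv0$ along the curve, then $c_0(\lambda-a_2)=0$ by \eqref{six}, and the system reduces to a Riccati equation. Indeed, if $a_2\equiv\lambda$, then $c_0$ and $a_1$ are elementary and the equation for $c_1$ is of Riccati type. If $c_0\equiv0$, then $a_1$, $a_0+c_1$ and $c_1(\lambda-a_2)$ are constant. We obtain a Riccati equation for $c_1$, or for $a_2$ when $c_1\equiv0$.
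\end{remark}

In the semisimple case no hypothesis on $\h$, on regularity or on irreducibility is needed.

\begin{theorem}\label{three}
Let $M$ be a semisimple bi-flat $F$-manifold of dimension three, with $E\notin\C e$. Near a generic point one of the following holds.
\begin{enumerate}
\item $M$ is governed by Painlev\'e {\rm VI}, {\rm V} or {\rm III}$(D_6)$. Each of these equations occurs, with arbitrary parameters.
\item $M$ is governed by elliptic or elementary functions, or by a Riccati equation.
\item After a relabelling, $\beta_{12}=\beta_{13}=0$ or $\beta_{21}=\beta_{31}=0$. Then $\beta_{23}$ and $\beta_{32}$ depend only on $u^2-u^3$, and the equations for the other rotation coefficients are linear.
\end{enumerate}
\end{theorem}

\begin{proof}
If a row or a column of $(\Gamma_{ij})$ vanishes identically, \eqref{DE1} gives the third alternative. Otherwise $\h$ is finite-dimensional by Lemma \ref{fin}, and $\ad e$ has an eigenvector in $\h/\C e\neq0$. So there is $X\in\h\setminus\C e$ with $[e,X]=\alpha e+\lambda X$, and $X$ has one of the forms (I), (II), (III).

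If the components of $X$ are distinct at a generic point, we are in case (a), (b) or (c), with three distinct eigenvalues. We conclude by \cite{L}, Theorem \ref{pain} and Remark \ref{ric}.

Otherwise two components of $X$ are the same constant, and we may assume $X=e^{\lambda u^1}\d_1$. By \eqref{inv}, $\d_1\Gamma_{ij}=0$ for $j\ne1$ and $\d_1\Gamma_{i1}=-\lambda\Gamma_{i1}$. The equations \eqref{ts} with $k=1$ become
\[
(\Gamma_{21}-\Gamma_{31})\Gamma_{23}=\Gamma_{21}\Gamma_{13},\qquad(\Gamma_{31}-\Gamma_{21})\Gamma_{32}=\Gamma_{31}\Gamma_{12}.
\]
If $\Gamma_{21}\equiv\Gamma_{31}$, the first row or the first column vanishes, which we have excluded. So these relations determine $\Gamma_{23}$ and $\Gamma_{32}$. The other equations \eqref{ts} then give
\[
\d_3\Gamma_{21}=\d_2\Gamma_{31}=\d_3\Gamma_{12}=\d_2\Gamma_{13}=0 .
\]
Since $e(\Gamma_{ij})=0$, the functions $\Gamma_{12}$ and $\Gamma_{13}$ are constant, and $\Gamma_{i1}$ is a constant multiple of $e^{\lambda(u^i-u^1)}$. So all the $\Gamma_{ij}$ are elementary.
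\end{proof}

\section{An example for arbitrary $n$}

We show that no type can be removed from Theorem \ref{rigid}. Let $n\ge3$, let $w^1,\dots,w^n$ be distinct and nonzero, and let $U=\diag(w^i)$. Choose $\theta_1,\dots,\theta_n$ with $\sum\theta_j=1$ such that no nonempty proper subsum is an integer. Put
\[
\eta_j=\prod_{k\ne j}(w^j-w^k)^{-1},\qquad R_{ij}=\frac{\theta_i\eta_j}{\eta_i}.
\]
The matrix $R$ has rank one and diagonal entries $\theta_j$. It satisfies $R^2=R$ and $R\mathbf 1=Rw=0$.

\begin{proposition}
For every $n\ge3$, each of the types \eqref{types} occurs on an irreducible regular semisimple bi-flat $F$-manifold.
\end{proposition}

\begin{proof}
Take $(L_0,R_0)=(U,R)$ in Corollary \ref{two}. A nonzero submodule of $N$ of infinite codimension spans over $\C(z)$ an invariant subspace of dimension $r$, with $0<r<n$.

For type (I), such a subspace would give a proper factor of
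\[
\det(\zeta-Uz-R)=\prod_k(\zeta-w^kz)-\sum_j\theta_j\prod_{k\ne j}(\zeta-w^kz).
\]
This is the difference of two coprime homogeneous polynomials of consecutive degrees, so it is irreducible.

For type (II), let $\pi(z)$ be the Pl\"ucker vector of the subspace, normalized to be a polynomial without zeros. Then
\[
z\,d\pi/dz+\pi(Uz+R)=\kappa(z)\pi,
\]
where the matrices act as derivations and $\kappa$ is a polynomial of degree at most one. The leading coefficient of $\pi$ represents a $U$-invariant subspace, that is, a set $J$ of $r$ coordinates. The $J$-component of the next order gives $\kappa(0)=\deg\pi+\sum_{j\in J}\theta_j$. On the other hand, setting $z=0$ shows that $\kappa(0)$ is an eigenvalue of $R$ on the $r$-th exterior power. So it is $0$ or $1$, which contradicts the choice of the $\theta_j$.

By Corollary \ref{data}, this solution $\gamma_{ij}$ of \eqref{ts} is also invariant under $X_2$. The space $N$ does not depend on the choice of the unit, and it has no nonzero subspace of infinite codimension that is invariant under $X_0$ and $X_1$. So $(e,E)=(X_1,X_0)$ is an irreducible structure of type (III). Likewise $e=X_0$, with a generic $E$ in the span of $X_0,X_1,X_2$, is one of type (IV).
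\end{proof}

\section{Conclusions}

For regular bi-flat $F$-manifolds the Euler condition can be dropped from the classification. For irreducible semisimple ones the original definition leaves only four types of eventual identity. In dimension three it gives all the Painlev\'e equations from the second to the sixth. We have not settled the following questions.

\emph{Non-semisimple structures with $\dim\h\geq3$.} Theorem \ref{main} covers them when they are regular, but we have no list of normal forms. The proof of Theorem \ref{rigid} uses semisimplicity in Lemmas \ref{fin} and \ref{dress}. For the same reason, our treatment of dimension three is exhaustive only in the semisimple case.

\emph{Reducible and non-regular semisimple structures.} All of them are given by Theorem \ref{DE}. For reducible regular structures we have not described the solutions of \eqref{quadrics}. For non-regular ones we have not parametrized the solutions of \eqref{DE1} and \eqref{DE2} by initial data.

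\begin{thebibliography}{99}

\bibitem{ABLR} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, \emph{Semisimple flat F-manifolds in higher genus}, arXiv:2001.05599.

\bibitem{AL} A. Arsie, P. Lorenzoni, \emph{From Darboux-Egorov system to bi-flat $F$-manifolds}, arXiv:1205.2468.

\bibitem{AL2} A. Arsie, P. Lorenzoni, \emph{$F$-manifolds, multi-flat structures and Painlev\'e transcendents}, arXiv:1501.06435.

\bibitem{DH} L. David, C. Hertling, \emph{Meromorphic connections over F-manifolds}, arXiv:1912.03331.

\bibitem{DS} L. David, I.A.B. Strachan, \emph{Dubrovin's duality for $F$-manifolds with eventual identities}, Adv. Math. {\bf 226} (2011), 4031--4060.

\bibitem{DS2} L. David, I.A.B. Strachan, \emph{Symmetries of $F$-manifolds with eventual identities and special families of connections}, arXiv:1103.2045.

\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. {\bf 1620} (1996), 120--348.

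\bibitem{HM} C. Hertling, Yu. Manin, \emph{Weak Frobenius manifolds}, Internat. Math. Res. Notices 1999, no. 6, 277--286.

\bibitem{HM2} C. Hertling, Yu. Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

\bibitem{JKT} N. Joshi, A.V. Kitaev, P.A. Treharne, \emph{On the linearization of the Painlev\'e III--VI equations and reductions of the three-wave resonant system}, arXiv:0706.1750.

\bibitem{KNY} K. Kajiwara, M. Noumi, Y. Yamada, \emph{Geometric aspects of Painlev\'e equations}, J. Phys. A {\bf 50} (2017), 073001.

\bibitem{KM} H. Kawakami, T. Mano, \emph{Regular flat structure and generalized Okubo system}, arXiv:1702.03074.

\bibitem{K} A.V. Kitaev, \emph{On similarity reductions of the three-wave resonant system to the Painlev\'e equations}, J. Phys. A {\bf 23} (1990), 3543--3553.

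\bibitem{L} P. Lorenzoni, \emph{Darboux-Egorov system, bi-flat $F$-manifolds and Painlev\'e VI}, arXiv:1207.5979.

\bibitem{LPR} P. Lorenzoni, M. Pedroni, A. Raimondo, \emph{$F$-manifolds and integrable systems of hydrodynamic type}, Arch. Math. (Brno) {\bf 47} (2011), 163--180.

\bibitem{LW} P. Lorenzoni, Z. Wang, \emph{Generalised (bi-)Hamiltonian structures of hydrodynamic type and (bi-)flat F-manifolds}, arXiv:2604.12819.

\bibitem{Ma} Yu. Manin, \emph{$F$-manifolds with flat structure and Dubrovin's duality}, Adv. Math. {\bf 198} (2005), 5--26.

\bibitem{OKSO} Y. Ohyama, H. Kawamuko, H. Sakai, K. Okamoto, \emph{Studies on the Painlev\'e equations V. Third Painlev\'e equations of special type $P_{\rm III}(D_7)$ and $P_{\rm III}(D_8)$}, J. Math. Sci. Univ. Tokyo {\bf 13} (2006), 145--204.

\end{thebibliography}
\end{document}
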